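\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theoI}{Theorem}
\newtheorem{coroI}[theoI]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\od}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Absolute continuity and the sizes of the jumps]
{On absolute continuity of L\'evy processes, the sizes of their jumps, and additive functions}
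\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the law of a pure jump L\'evy process is absolutely continuous, a problem going back to Hartman and Wintner, and we determine exactly what the sizes and the intensities of the jumps decide. On the real line, the law is absolutely continuous after every change of the jumps by bounded factors if and only if an integral test holds. This replaces the logarithm in Kallenberg's condition by an iterated logarithm. For discrete L\'evy measures we give a second necessary and sufficient condition, in terms of the likelihood of the observed jumps, for some position of the atoms to produce a density. In that case almost every position does, and otherwise all positions give singular laws. No critical case is excluded. As an application we find the exact decay of $f(p)$ that forces the limit law of an additive function $f$ to be singular.
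\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the relation between the absolute continuity of a L\'evy process at a fixed time, the sizes of its jumps, and their intensities. To describe it, let $\nu$ be a L\'evy measure on $\R^d$ and let $\mu_t^\nu$, $t>0$, be the law with characteristic function
\[ \xi\mapsto\exp\Big(t\int\big(e^{\im\xi\cdot y}-1-\im\xi\cdot y\,\one_{\{|y|\le1\}}\big)\,\nu(\od y)\Big). \]
If $\nu$ is finite, then $\mu_t^\nu$ has an atom. If $\nu$ is infinite and absolutely continuous, then $\mu_t^\nu$ has a density (\cite{Tu62}, \cite[Section 27]{Sa}). If $\nu$ is infinite and discrete, then by a theorem of Hartman and Wintner \cite{HW} the law is either absolutely continuous or singular. It is an old problem to tell from $\nu$ which alternative occurs, see \cite{Tu65}, \cite{Or} and \cite[Section 27]{Sa}.

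The known singular examples rest on two mechanisms:
\begin{enumerate}
\item[--] {\sc Resonance:} If all jumps above some size lie on a lattice, then they are invisible at the dual frequency, and only the smaller jumps can damp the characteristic function there.
\item[--] {\sc Lack of entropy:} If the large jumps take too few configurations, compared with the spread of the small jumps, then the law sits on a small set wherever the atoms of $\nu$ are placed.
\end{enumerate}
Resonance depends on the arithmetic of the atoms. Hence, if the jumps are known only up to bounded factors, there are two questions to ask: is the law absolutely continuous for \emph{all} compatible positions of the jumps, and is it so for \emph{some} position? On the real line we answer both by necessary and sufficient conditions. The statements use the following notions.
\medskip

{\sc Deformations.} For $d=1$, a \emph{deformation} of $\nu$ is its image under a Borel map $\varphi$ such that $D^{-1}|y|\le|\varphi(y)|\le D|y|$ for all $y$ and some $D\ge1$. We let
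\[ K(r)=K_\nu(r):=r^{-2}\int_{|y|\le r}y^2\,\nu(\od y). \]

{\sc Sizes and positions.} \emph{Size data} are numbers $a_k,\lambda_k>0$, $k\in\N$, with
\[ \sum_k\lambda_k(a_k^2\wedge1)<\infty\quad\text{and}\quad\sum_k\lambda_k=\infty. \]
A \emph{position} is a sequence $x=(x_k)\subset\R^d$ with $\sup_k|x_k|/a_k<\infty$. We write $\mu_t^x$ for $\mu_t^\nu$ with $\nu=\sum_{x_k\ne0}\lambda_k\delta_{x_k}$. A \emph{random position} is given by $x_k=a_kG_k$, where the $G_k$ are independent and, for some $D\ge1$, satisfy $D^{-1}\le|G_k|\le D$ and have densities bounded by $D$. For instance, for $d=1$ the $G_k$ may be uniform on $[1-\varepsilon,1+\varepsilon]$ with $0<\varepsilon<1$.
\medskip

{\sc Likelihood of the observed jumps.} Let $N_k$ be independent Poisson variables with means $t\lambda_k$, and let $\pi_k(j):=\p(N_k=j)$. For $n\ge0$ we set
\[ w_n:=\prod_{a_k>2^{-n}}\pi_k(N_k),\qquad
   \sigma_n^2:=4^{-n}+\sum_{a_k\le2^{-n}}\lambda_ka_k^2,\qquad
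   \Theta_t:=\sup_{n\ge0}\frac{w_n}{\sigma_n^d}. \]
The variable $\Theta_t$ does not involve the position. By Kolmogorov's zero-one law it is either a.s.\ finite or a.s.\ infinite.
\medskip

The rest of the introduction has three parts:
\begin{itemize}
\item[--] Section \ref{sub:all}: Absolute continuity for all positions.
\item[--] Section \ref{sub:some}: Absolute continuity for some and for almost all positions.
\item[--] Section \ref{sub:add}: An application to additive functions.
\end{itemize}

\subsection{Absolute continuity for all positions}\label{sub:all}
Orey \cite{Or} obtained smooth densities from a power lower bound on $K$, and Kallenberg \cite{Ka} from $K(r)/\log(1/r)\to\infty$. Both conditions imply the Hartman--Wintner condition, which is tied to the smoothness of the density rather than to its existence, see \cite{KS}. For existence the exact condition is the following.

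\begin{theoI}[{\bf integral test}]\label{thm:all}
For a L\'evy measure $\nu$ on $\R$ the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $\displaystyle\int_0^1e^{-\tau K(r)}\,\frac{\od r}{r}<\infty$ for all $\tau>0$.
\item For all $t>0$ and all deformations $\nu'$ of $\nu$, the law $\mu_t^{\nu'}$ is absolutely continuous.
\item There is a $t>0$ such that no deformation $\nu'$ of $\nu$ has a singular law $\mu_t^{\nu'}$.
\end{enumerate}
\end{theoI}

Theorem \ref{thm:all} is proved in Section \ref{sec:test}. The test holds if $K(r)/\log\log(1/r)\to\infty$, and it fails if $K(r)=O(\log\log(1/r))$.

\subsection{Absolute continuity for some and for almost all positions}\label{sub:some}
Our main result says that a lack of entropy is the only obstruction that survives a perturbation of the atoms.

\begin{theoI}[{\bf likelihood test}]\label{thm:some}
Let $(a_k,\lambda_k)$ be size data and $t>0$. If $d\ge2$, assume also that $\sup_k\lambda_k<\infty$. Then the following are equivalent:
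\begin{enumerate}[{\rm(1)}]
\item $\Theta_t<\infty$ a.s.
\item There is a position $x$ such that $\mu_t^x$ is not singular.
\item For every random position $x$, the law $\mu_t^x$ is a.s.\ absolutely continuous.
\end{enumerate}
\end{theoI}

The proof occupies Sections \ref{sec:like} and \ref{sec:random}. Singularity caused by low entropy is classical, see Garsia \cite{Ga}. For atoms in geometric progression, Watanabe \cite{Wa} showed how the answer depends on time and on the arithmetic of the ratio. For randomly perturbed self-similar and self-affine measures, a strict inequality between entropy and contraction is known to give a density \cite{PSS,JPS}, and we use the lower density argument familiar from that theory.

In our setting this argument needs a \emph{series} built from the ratios $w_n/\sigma_n^d$ to converge, while the covering argument for singularity needs their \emph{supremum} to be infinite. The new step is Theorem \ref{thm:self}: for Poisson variables nothing lies between these two conditions. This is why Theorem \ref{thm:some} needs no regularity of the data and covers all critical cases. In Example \ref{ex:lil} the boundary is given by the law of the iterated logarithm.

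Together the two theorems classify all size data on the line.

\begin{coroI}\label{cor:tri}
Let $d=1$ and $t>0$, let $(a_k,\lambda_k)$ be size data, and compute $K$ from $\sum_k\lambda_k\delta_{a_k}$. Then exactly one of the following holds:
\begin{enumerate}[{\rm(1)}]
\item The integral test holds, and $\mu_t^x$ is absolutely continuous whenever $|x_k|\asymp a_k$.
\item The integral test fails and $\Theta_t<\infty$ a.s. Then $\mu_t^x$ is a.s.\ absolutely continuous for every random position, but singular for some $x$ with $x_k\asymp a_k$.
\item $\Theta_t=\infty$ a.s., and $\mu_t^x$ is singular for every position.
\end{enumerate}
\end{coroI}

We do not decide the type of the law for a prescribed position in case (2). The corollary shows that no condition on the size data can do so.

\subsection{An application to additive functions}\label{sub:add}
Let $f:\N\to\R$ be additive with $\sum_p|f(p)|/p<\infty$, where $p$ and $q$ denote primes. By the Erd\H os--Wintner theorem \cite{EW}, $f$ has a limit law. Erd\H os \cite{Er} proved that this law is singular if $f(p)=O(p^{-c})$ for some $c>0$. Babu \cite{Ba} proved that it is absolutely continuous for $f(p)=(\log p)^{-c}$. We locate the transition between these two rates.

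\begin{theoI}\label{thm:add}
\begin{enumerate}[{\rm(1)}]
\item Let $a_p>0$ be non-increasing with $\sum_pa_p/p<\infty$, and let $s_p^2:=a_p^2+\sum_{q>p}a_q^2/q$. If
\[ \sum_p\frac1p\,\min\Big\{1,\frac{\log^+(1/s_p)}{\log p}\Big\} \]
diverges, then every additive $f$ with $f(p)=O(a_p)$ has a singular limit law. If it converges and $(f(p))$ is a random position, then the limit law is a.s.\ absolutely continuous.
\item Let $g:(0,\infty)\to(0,\infty)$ be concave, increasing and $C^1$, with $\liminf_{u\to\infty}ug'(u)>0$. If $f(p)=e^{-g(\log p)}$ for large $p$, then the limit law is absolutely continuous when $\int_1^\infty g(u)u^{-2}\,\od u<\infty$, and singular otherwise.
\end{enumerate}
\end{theoI}

For example, for $\beta>0$ the choice $f(p)=p^{-1/(\log\log p)^\beta}$ for large $p$ gives a density if and only if $\beta>1$. Theorem \ref{thm:add} comes from the case $t=1$ of Theorems \ref{thm:primes} and \ref{thm:smooth}.

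Section \ref{sec:test} can be read independently of Sections \ref{sec:like}--\ref{sec:add}. Two elementary estimates are deferred to Appendix \ref{app}.

\section{Preliminaries}

\subsection{General notation}
Absolute continuity and singularity refer to the Lebesgue measure. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants, and $\|\cdot\|_1$ for both the $L_1$-norm and the total variation norm. The constants $c,C>0$ may change from line to line. They may depend on the data fixed in the statement at hand, but never on a summation index or a scale.

\subsection{Poisson series}
Fix size data and $t>0$. For $A\subseteq\N$ let $\lambda(A):=\sum_{k\in A}\lambda_k$ and $N_A:=(N_k)_{k\in A}$. If $\lambda(A)<\infty$, then $N_A$ takes a.s.\ values in a countable set, and
\[ w_A:=\prod_{k\in A}\pi_k(N_k)>0 \]
is the probability of the value that it takes. We put
\[ A_n:=\{k:a_k>2^{-n}\}\quad\text{and}\quad B_n:=A_{n+1}\setminus A_n\quad\text{for }n\ge0, \]
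so that $w_n=w_{A_n}$. Up to a translation, which we ignore, $\mu_t^x$ is the law of
\begin{equation}\label{eq:X}
 X=\sum_{k\in A_0}x_kN_k+\sum_{k\notin A_0}x_k(N_k-t\lambda_k).
\end{equation}
The last series converges in $L_2$, and a.s.\ along the sets $A_n$. Fourier inversion and $e^{-u}\le(1+u)^{-1}$ give
\begin{equation}\label{eq:maxpi}
 \max_j\pi_k(j)\le\frac1{2\pi}\int_{-\pi}^\pi\frac{\od u}{1+t\lambda_k(1-\cos u)}=(1+2t\lambda_k)^{-1/2}.
\end{equation}

\subsection{Results from the literature}
We shall use the following facts.
\begin{enumerate}[(F1)]
\item If finitely many independent random vectors in $\R^d$ have densities bounded by $b_k^{-d}$, then their sum has a density bounded by $C_d(\sum_kb_k^2)^{-d/2}$, where $C_d$ depends on $d$ only \cite{BC}.
\item A finite Borel measure $\mu$ on $\R^d$ is absolutely continuous if $\liminf_{\delta\downarrow0}\delta^{-d}\mu(B(y,\delta))<\infty$ for $\mu$-a.e.\ $y$ \cite[Theorem 2.12]{Ma}.
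\item A bounded non-decreasing and a bounded non-increasing function of independent indicators have non-positive covariance \cite{Ha}.
\item Let $E_j$ be events with $e_n:=\sum_{j\le n}\p(E_j)\to\infty$. If they are independent, then $e_n^{-1}\sum_{j\le n}\one_{E_j}\to1$ a.s. If only $\sum_{i,j\le n}\p(E_i\cap E_j)=O(e_n^2)$, then infinitely many of them occur with positive probability \cite{KoSt}.
\item Mertens' estimates state that $\sum_{p\le y}1/p-\log\log y$ converges and that $\sum_{p\le y}(\log p)/p=\log y+O(1)$. Moreover, uniformly for $y^{3/4}\le h\le y$,
\[ \sum_{y<p\le y+h}\log p=h\,\big(1+O(1/\log y)\big), \]
see \cite[Chapters 2 and 10]{IK}.
\end{enumerate}

\section{Deformations and the integral test}\label{sec:test}

In this section $d=1$ and $K_n:=K(2^{-n})$. For $2^{-n-1}\le r\le2^{-n}$ one has $K_{n+1}/4\le K(r)\le4K_n$. So the integral test is equivalent to
\begin{equation}\label{eq:dyadic}
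 \sum_{n\ge0}e^{-\tau K_n}<\infty\quad\text{for all }\tau>0.
\end{equation}
We proceed in three steps:
\begin{enumerate}[(A)]
\item Theorem \ref{thm:upper} derives a density from \eqref{eq:dyadic}.
\item Lemma \ref{lem:dyadic} is a criterion for singularity when all jumps are powers of two.
\item Lemma \ref{lem:round} finds a deformation to which this criterion applies.
\end{enumerate}

\subsection{Upper bounds}
The law is estimated in $L_1$ one scale at a time, so that the gains only have to be summable. A principle of this kind is used for self-similar measures by Kittle \cite{Ki}.

\begin{theo}\label{thm:upper}
If $\sum_{n\ge0}e^{-tK_n/50}<\infty$, then $\mu_t^\nu$ is absolutely continuous.
\end{theo}

\begin{proof}
Let $\chi$ be a Schwartz function whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Let $\chi_r:=r^{-1}\chi(\cdot/r)$ and $\eta_r:=\chi_r-\chi_{2r}$, so that $\widehat\eta_1$ is supported in $\{\frac14\le|\xi|\le1\}$. We claim that
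\begin{equation}\label{eq:LP}
 \|\eta_r*\mu_t^\nu\|_1\le Ce^{-tK(r)/50}\quad\text{for }r\in(0,1].
\end{equation}
The law of the compensated sum of the jumps of size at most $r$ is a convolution factor of $\mu_t^\nu$, and it suffices to prove \eqref{eq:LP} for this factor. After scaling by $1/r$, its characteristic function is $e^{-t\psi}$ with
\[ \psi(\xi)=\int_{|y|\le r}\big(1-e^{\im\xi y/r}+\im\xi y/r\big)\,\nu(\od y). \]
For $\frac14\le|\xi|\le1$ we have $|\psi'(\xi)|\le K(r)$, and $\operatorname{Re}\psi(\xi)\ge K(r)/48$ because $1-\cos u\ge u^2/3$ on $[-1,1]$. Hence $h:=\widehat\eta_1e^{-t\psi}$ and $h'$ are supported in $[-1,1]$ and bounded by $C(1+tK(r))e^{-tK(r)/48}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the inverse Fourier transform of $h$ has $L_1$-norm at most $C(\|h\|_2+\|h'\|_2)$. This proves \eqref{eq:LP}.

Consequently $\chi_{2^{-n}}*\mu_t^\nu$ is a Cauchy sequence in $L_1$. It converges to $\mu_t^\nu$ in the sense of distributions, so $\mu_t^\nu$ has a density.
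\end{proof}

\subsection{Lower bounds}
The next proof follows the classical argument for the singularity of Riesz products, see \cite{BM}.

\begin{lemm}\label{lem:dyadic}
Let $\nu'$ be a L\'evy measure concentrated on $\{\pm2^j:j\in\Z\}$, and let $K_n':=4^n\int_{|y|<2^{-n}}y^2\,\nu'(\od y)$. If $\sum_{n\ge0}e^{-4\pi^2tK_n'}=\infty$, then $\mu:=\mu_t^{\nu'}$ is singular.
\end{lemm}

\begin{proof}
Let $e_n(y):=\exp(2\pi\im2^ny)$ and $\alpha_n:=\int e_n\,\od\mu$. An atom $y$ of $\nu'$ with $|y|\ge2^{-n}$ satisfies $e_n(y)=1$, and the other atoms satisfy $|2\pi2^ny|\le\pi$. Since $2u^2/\pi^2\le1-\cos u\le u^2/2$ on $[-\pi,\pi]$, we get
\[ e^{-2\pi^2tK_n'}\le|\alpha_n|\le e^{-8tK_n'}. \]
For $n<m$ the L\'evy--Khintchine formula gives $\int e_n\overline{e_m}\,\od\mu=\alpha_n\overline{\alpha_m}\,e^z$, where
\[ z:=t\int(e_n-1)(\overline{e_m}-1)\,\od\nu'\quad\text{and}\quad|z|\le4\pi^22^{n-m}tK_m'. \]
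If $m\ge n+3$, then $|z|\le5tK_m'$. In this case the covariance of $e_n$ and $e_m$ under $\mu$ has modulus at most
\[ |\alpha_m|\,|z|\,e^{|z|}\le4\pi^22^{n-m}\,tK_m'e^{-3tK_m'}\le5\cdot2^{n-m}. \]
All covariances have modulus at most $1$, so the bound $5\cdot2^{-|n-m|}$ holds for all $n$ and $m$.

Let $s_m:=\sum_{n\le m}|\alpha_n|^2$, which tends to infinity, and $F_m:=s_m^{-1}\sum_{n\le m}\overline{\alpha_n}e_n$. Under $\mu$, the function $F_m$ has mean $1$ and variance at most $15/s_m$. On the other hand, $F_m$ is $1$-periodic with $\int_0^1|F_m|^2\,\od y=1/s_m$. Along a subsequence, $F_m$ therefore tends to $1$ $\mu$-a.e.\ and to $0$ Lebesgue-a.e.
\end{proof}

\begin{lemm}\label{lem:round}
Assume that $\sum_ne^{-\tau K_n}=\infty$ for some $\tau>0$, and let $t>0$. Then some deformation $\nu'$ of $\nu$, given by a sign preserving map, satisfies the assumptions of Lemma \ref{lem:dyadic}.
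\end{lemm}

\begin{proof}
Choose $L\in\N$ with $4\pi^2t\,4^{2-L}\le\tau$, and let $\varepsilon:=4^{-L}/L$. Let $\mathcal N$ be a random set that contains each $n\ge0$ independently with probability $\varepsilon$. For $j\in\Z$ define
\[ \ell(j):=\begin{cases}j&\text{if }\mathcal N\cap\{j+1,\dots,j+L\}\ne\emptyset,\\ j+L&\text{otherwise.}\end{cases} \]
On $J_j:=\{2^{-j-1}<|y|\le2^{-j}\}$ we set $\varphi(y):=\operatorname{sign}(y)2^{-\ell(j)}$. This defines a deformation $\nu'$.

If $n\in\mathcal N$, then $\ell(j)<n$ for all $j<n$, and therefore
\[ K_n'\le Q_n:=\sum_{j\ge n}4^{n-\ell(j)}\nu(J_j). \]
The variable $Q_n$ depends on $\mathcal N\cap(n,\infty)$ only, and
\[ \E Q_n\le(4^{-L}+L\varepsilon)\sum_{j\ge n}4^{n-j}\nu(J_j)\le8\cdot4^{-L}K_n. \]
So the event $E_n:=\{n\in\mathcal N,\ Q_n\le4^{2-L}K_n\}$ has probability at least $\varepsilon/2$, and on $E_n$ we have $4\pi^2tK_n'\le\tau K_n$.

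It remains to find a realization with $\sum_n\one_{E_n}e^{-\tau K_n}=\infty$. If there were none, the sum would be bounded on an event $E$ with $\p(E)\ge1-\varepsilon/4$. Integrating over $E$ would give $\frac\varepsilon4\sum_ne^{-\tau K_n}<\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
A deformation $\nu'$ with constant $D$ satisfies
\begin{equation}\label{eq:Kinv}
 K_{\nu'}(r)\ge D^{-4}K_\nu(r/D).
\end{equation}
Thus the integral test passes from $\nu$ to $\nu'$, and (1)$\Rightarrow$(2) follows from Theorem \ref{thm:upper}. The implication (2)$\Rightarrow$(3) is trivial. If (1) fails, then Lemmas \ref{lem:round} and \ref{lem:dyadic} show that (3) fails. \qed

\section{The likelihood of the observed jumps}\label{sec:like}

In this section the dimension, the size data, and $t>0$ are arbitrary.

\subsection{Unbounded ratios and singularity}
For the applications we allow more general sets than the $A_n$.

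\begin{prop}\label{prop:sing}
Let $A_0\subseteq F_0\subseteq F_1\subseteq\cdots\subseteq\N$ with $\lambda(F_n)<\infty$, and let $\rho_n>0$ satisfy $\rho_n^2\ge\sum_{k\notin F_n}\lambda_ka_k^2$. If $\sup_nw_{F_n}/\rho_n^d=\infty$ with positive probability, then $\mu_t^x$ is singular for every position $x$.
\end{prop}

\begin{proof}
The event in the assumption is a tail event of the independent sequence $(N_{F_{n+1}\setminus F_n})_n$, so it has probability one. Let $|x_k|\le Da_k$. Split \eqref{eq:X} as
\[ X=Y_n+Z_n\quad\text{with}\quad Z_n:=\sum_{k\notin F_n}x_k(N_k-t\lambda_k). \]
Then $Y_n$ is a function of $N_{F_n}$, while $Z_n$ is independent of $N_{F_n}$ and satisfies $\E|Z_n|^2\le tD^2\rho_n^2$.

Fix $M,R>0$ and stop at the first $n$ with $w_{F_n}>M\rho_n^d$. Up to a null set, this partitions the probability space into countably many events of the form $\{N_{F_n}=c\}$, each of probability greater than $M\rho_n^d$. To such an event we assign the ball of radius $R\rho_n$ around the corresponding value of $Y_n$. The union $U$ of these balls has Lebesgue measure at most $(2R)^d/M$. By Chebyshev's inequality on each event, $\p(X\notin U)\le tD^2/R^2$.

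Let $U_i$ be the set obtained for $R=2^i$ and $M=2^i(2R)^d$. Then $\liminf_iU_i$ is a Lebesgue null set that contains $X$ a.s.
\end{proof}

\subsection{From bounded to summable ratios}
We modify the variables $N_k$ so slightly that their law remains absolutely continuous, and yet their likelihood increases by an unbounded factor. The first property is checked as in Kakutani's theorem \cite{Kak}. A cheap perturbation that shifts a likelihood is also the idea behind the Gaussian anti-concentration theorem of Eldan and Lee \cite{EL}.

\begin{theo}[{\bf self-improvement}]\label{thm:self}
If $\Theta_t<\infty$ a.s., then
\[ \sum_{n\ge0}\frac{w_n-w_{n+1}}{\sigma_n^d}<\infty\quad\text{a.s.} \]
\end{theo}

\begin{proof}
Let $m_n:=1\wedge t\lambda(B_n)$ and $M_n:=1+m_0+\dots+m_n$. Since $\lambda(\N)=\infty$, while $A_0$ and all $B_n$ have finite mass, we have $M_n\to\infty$. Comparison with an integral shows that
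\begin{equation}\label{eq:Msum}
 \sum_nm_nM_n^{-\gamma}<\infty\quad\text{for }\gamma>1.
\end{equation}

(a) \emph{The modification.} For each non-empty $B_n$, Lemma \ref{lem:two} provides $S_n\subseteq B_n$ and disjoint sets $H_n,L_n$ of values of $N_{S_n}$ with the following properties:
\[ \p(N_{S_n}\in H_n)\ge\tfrac12,\qquad c_0m_n\le p_n:=\p(N_{S_n}\in L_n)\le4m_n, \]
and each value in $H_n$ is at least twice as likely as each value in $L_n$. For empty $B_n$ we let $p_n:=0$.

Put $\varepsilon_n:=M_n^{-2/3}$. Independently for each $n$, if $N_{S_n}\in L_n$, then with probability $\varepsilon_n$ we replace $N_{S_n}$ by a fresh sample from its law conditioned on $H_n$. We call the resulting sequence $\widetilde N$.

(b) \emph{The law of $\widetilde N$.} The blocks $\widetilde N_{B_n}$ are independent of each other and of $\widetilde N_{A_0}=N_{A_0}$. The density of the law of $\widetilde N_{B_n}$ with respect to that of $N_{B_n}$ equals $1-\varepsilon_n$ on $L_n$, equals $1+\varepsilon_np_n/\p(N_{S_n}\in H_n)$ on $H_n$, and equals $1$ elsewhere. Its second moment is at most
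\[ 1+3\varepsilon_n^2p_n\le1+12\,m_nM_n^{-4/3}. \]
By \eqref{eq:Msum}, the products of these densities form an $L_2$-bounded martingale. Hence the law of $\widetilde N$ is absolutely continuous with respect to the law of $N$. With $\widetilde w_n:=\prod_{k\in A_n}\pi_k(\widetilde N_k)$, the assumption now gives
\begin{equation}\label{eq:tilde}
 \sup_n\widetilde w_n/\sigma_n^d<\infty\quad\text{a.s.}
\end{equation}

(c) \emph{The gain.} Let $R_n$ be the number of replacements made in $B_0,\dots,B_{n-1}$. Then $\widetilde w_n\ge2^{R_n}w_n$. Moreover, $R_n$ is a sum of independent indicators with
\[ \E R_n=\sum_{i<n}\varepsilon_ip_i\ge c_0M_n^{-2/3}(M_n-2). \]
By (F4), a.s.\ $R_n\ge\frac{c_0}2M_n^{1/3}$ for large $n$. Together with \eqref{eq:tilde} this implies $\sup_nM_n^2w_n/\sigma_n^d<\infty$ a.s. By \eqref{eq:Msum} we conclude that
\[ \sum_nm_nw_n/\sigma_n^d<\infty\quad\text{a.s.} \]

(d) \emph{Conclusion.} If $N'$ is an independent copy of $N$, then
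\[ \E[w_n-w_{n+1}\mid N_{A_n}]=w_n\,\p(N_{B_n}\ne N'_{B_n})\le2m_nw_n. \]
A series of non-negative adapted terms converges a.s.\ if the series of their successive conditional expectations does. This completes the proof.
\end{proof}

\begin{rema}
The proof uses that Poisson probabilities are not constant. For fair coin tosses in place of the $N_k$, with $a_k=2^{-k}$ and $d=1$, the ratios $w_n/\sigma_n$ are bounded and the series diverges.
\end{rema}

\section{Random positions}\label{sec:random}

In this section we assume that $d=1$ or $\sup_k\lambda_k<\infty$.

\subsection{The collision estimate}
Let $x$ be a random position and $N'$ a copy of $N$, such that $x$, $N$, and $N'$ are independent. Let $X$ and $X'$ be given by \eqref{eq:X} for $(x,N)$ and $(x,N')$, respectively.

\begin{prop}\label{prop:coll}
There is a $C>0$ such that a.s., for all $\delta>0$,
\[ \p\big(|X-X'|\le\delta\mid N\big)\le C\delta^d\Big(1+\sum_{n\ge0}\frac{w_n-w_{n+1}}{\sigma_n^d}\Big). \]
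\end{prop}

\begin{proof}
We work conditionally on $N$ throughout. Let $\Delta_k:=N_k-N_k'$ and $I_k:=\one_{\{\Delta_k\ne0\}}$, and define
\begin{equation}\label{eq:b}
 b_k:=a_k\sqrt{1\vee\lambda_k}\quad\text{if }d=1,\qquad b_k:=a_k\quad\text{if }d\ge2.
\end{equation}
The $I_k$ are independent, and by \eqref{eq:maxpi} they satisfy
\begin{equation}\label{eq:I}
 \p(I_k=0)\le(1+2t\lambda_k)^{-1/2}.
\end{equation}
In particular, a.s.\ they do not all vanish.

(a) \emph{One atom.} Given $I_k=1$, the vector $\Delta_kx_k$ has a density bounded by $Cb_k^{-d}$. Indeed, if $g_k$ is the density of $G_k$, then the density in question is
\[ y\mapsto\sum_{j\ne0}\p(\Delta_k=j\mid I_k=1)\,(|j|a_k)^{-d}\,g_k\big(y/(ja_k)\big). \]
It is bounded by $Da_k^{-d}$, which suffices unless $d=1$ and $\lambda_k>1$. In that case \eqref{eq:maxpi} bounds the conditional probabilities by $C\lambda_k^{-1/2}$. Only those $j$ with $|y|/(Da_k)\le|j|\le D|y|/a_k$ contribute, and the sum of $1/|j|$ over them is at most $2+4\log D$. This gives the bound $C/b_k$.

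(b) \emph{All atoms.} Given $(I_k)$, the summands of $X-X'=\sum_k\Delta_kx_k$ are independent. We apply (F1) to finite subsums, and use that adding an independent vector does not increase the maximum of a density. This yields
\[ \p(|X-X'|\le\delta)\le C\delta^d\,\E S^{-d/2}\quad\text{with}\quad S:=\sum_kb_k^2I_k. \]

(c) \emph{The first difference.} If $I_k=1$ for some $k\in A_0$, then $S\ge1$. Otherwise there is a unique $n\ge0$ such that the $I_k$ vanish on $A_n$ and the event $E_n:=\{I_k=1\text{ for some }k\in B_n\}$ occurs. In this case
\[ S=T_n:=\sum_{k\notin A_n}b_k^2I_k\ge4^{-n-1},\quad\text{so that}\quad S\ge(4^{-n}+T_n)/5. \]
The $I_k$ vanish on $A_n$ with probability $w_n$, and $\p(E_n)=1-w_{n+1}/w_n$. By independence, (F3), and Lemma \ref{lem:neg}, the contribution of $n$ to $\E S^{-d/2}$ is at most
\[ 5^{d/2}w_n\,\E\big[\one_{E_n}(4^{-n}+T_n)^{-d/2}\big]
   \le5^{d/2}(w_n-w_{n+1})\,\E(4^{-n}+T_n)^{-d/2}
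   \le C\,\frac{w_n-w_{n+1}}{\sigma_n^d}. \qedhere \]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:some} and Corollary \ref{cor:tri}}
In Theorem \ref{thm:some}, the implication (3)$\Rightarrow$(2) is trivial. The implication (2)$\Rightarrow$(1) is Proposition \ref{prop:sing} with $F_n=A_n$ and $\rho_n=\sigma_n$.

Assume (1). The left-hand side in Proposition \ref{prop:coll} equals $\E[\mu_t^x(B(X,\delta))\mid N]$. So Theorem \ref{thm:self} and Fatou's lemma give
\[ \liminf_{\delta\downarrow0}\delta^{-d}\mu_t^x(B(X,\delta))<\infty\quad\text{a.s.} \]
Given $x$, the vector $X$ has the law $\mu_t^x$. Hence (3) follows from Fubini's theorem and (F2).

For Corollary \ref{cor:tri}, observe that \eqref{eq:Kinv} also holds for $\nu=\sum_k\lambda_k\delta_{a_k}$ and $\nu'=\sum_k\lambda_k\delta_{x_k}$ whenever $D^{-1}a_k\le|x_k|\le Da_k$. So case (1) follows from Theorem \ref{thm:upper}, and by Theorem \ref{thm:some} it excludes case (3). The singular position in case (2) is $x_k=\varphi(a_k)$ with $\varphi$ from Lemma \ref{lem:round}. The remaining assertions are contained in Theorem \ref{thm:some}. \qed

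\begin{exam}\label{ex:lil}
Let $d=1$ and $\lambda_k=1$, and assume that $a_{k+1}/a_k$ has a limit in $(0,1)$. The variables $-\log\pi_k(N_k)$ are i.i.d., with mean $h$, the entropy of the Poisson law of parameter $t$, and with a variance $v\in(0,\infty)$. Here $\sigma_n\asymp2^{-n}$, and $\Theta_t<\infty$ a.s.\ if and only if
\[ \sup_k\Big(\sum_{i\le k}\log\pi_i(N_i)+\log\frac1{a_k}\Big)<\infty\quad\text{a.s.} \]
Sufficiency is immediate, and necessity follows from Proposition \ref{prop:sing} with $F_k=\{1,\dots,k\}$ for large $k$, together with Theorem \ref{thm:some}.
\begin{enumerate}[(1)]
\item For $a_k=b^{-k}$, random positions give a density if $h>\log b$. All positions give singular laws if $h\le\log b$, the case of equality included.
\item Let $a_k=\exp(-kh+\gamma\sqrt{2vk\log\log k})$ for $k\ge3$. By the law of the iterated logarithm, random positions give a density if $\gamma>1$, and all positions give singular laws if $\gamma<1$.
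\end{enumerate}
\end{exam}

\section{Additive functions: Series tests and absolute continuity}\label{sec:add}

In this section $d=1$, the atoms are indexed by the primes, and $\lambda_p=1/p$.

\subsection{The results}
For monotone sizes the likelihood test becomes a deterministic series test.

\begin{theo}\label{thm:primes}
Let $a_p>0$ be non-increasing with $\sum_pa_p^2/p<\infty$, let $s_p^2:=a_p^2+\sum_{q>p}a_q^2/q$, and let $t>0$. Then $\Theta_t<\infty$ a.s.\ if and only if
\begin{equation}\label{eq:series}
 \sum_p\frac1p\,\min\Big\{1,\frac{\log^+(1/s_p)}{\log p}\Big\}^t<\infty.
\end{equation}
\end{theo}

If the atoms depend regularly on $p$, then no randomization is needed.

\begin{theo}\label{thm:smooth}
Let $g$ be as in Theorem \ref{thm:add}, let $x_p:=e^{-g(\log p)}$, and let $t>0$. Then $\mu_t^x$ is absolutely continuous if
\begin{equation}\label{eq:gint}
 \int_1^\infty\Big(\frac{g(u)}u\Big)^t\,\frac{\od u}u<\infty,
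\end{equation}
and singular otherwise.
\end{theo}

\subsection{Proof of Theorem \ref{thm:primes}}
Let $y_j:=\exp(2^j)$. Let $g_j:=\log^+(1/s_p)$, where $p$ is the largest prime not exceeding $y_j$, and let $\varepsilon_j:=1\wedge2^{-j}g_j$. Since $s_p\downarrow0$, we have $g_j\uparrow\infty$. For $y_{j-1}<p\le y_j$, the minimum in \eqref{eq:series} lies between $\varepsilon_{j-1}/2$ and $2\varepsilon_j$. So by (F5), condition \eqref{eq:series} is equivalent to $\sum_j\varepsilon_j^t<\infty$. Also by (F5),
\begin{equation}\label{eq:void}
 \p(N_p=0\text{ whenever }u<\log p\le v)\asymp(u/v)^t\quad\text{for }1\le u\le v.
\end{equation}
Put $J(y):=\sum_{p\le y}N_p\log p$ and $W_j:=\prod_{p\le y_j}\pi_p(N_p)$. We have
\[ -\log\pi_p(N_p)=t/p+N_p\log(p/t)+\log N_p!, \]
and a.s.\ $N_p\le1$ for large $p$. Hence there is an a.s.\ finite variable $\Gamma$ such that, for all $j$,
\begin{equation}\label{eq:WJ}
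 \tfrac12J(y_j)-\Gamma\le-\log W_j\le2J(y_j)+\Gamma\,(j+1).
\end{equation}

(a) Assume $\sum_j\varepsilon_j^t<\infty$. If $J(y_{j-1})\le2g_j$, then $N_p=0$ for $2g_j<\log p\le2^{j-1}$. By \eqref{eq:void}, this has probability at most $C\varepsilon_j^t$ for large $j$. The Borel--Cantelli lemma and \eqref{eq:WJ} give $\sup_jW_{j-1}e^{g_j}<\infty$ a.s.

For large $n$, let $p$ be the smallest prime outside $A_n$, and let $y_{j-1}<p\le y_j$. Then $w_n\le W_{j-1}$ and $\sigma_n\ge s_p\ge e^{-g_j}$. Therefore $\Theta_t<\infty$ a.s.

(b) Assume $\sum_j\varepsilon_j^t=\infty$. We keep only the large indices $j$ with $\varepsilon_j\ge2^{-j/2}$, which does not affect the divergence. Let $\gamma_j:=2^j\varepsilon_j$, so that $2^{j/2}\le\gamma_j\le g_j$, and let $E_j:=\{J(y_j)\le\gamma_j/4\}$.

By (F5) there is a $c_1\in(0,1)$ with $\E J(e^{c_1\gamma_j})\le\gamma_j/8$. Markov's inequality, independence, and \eqref{eq:void} with $u=c_1\gamma_j$ and $v=2^j$ give $\p(E_j)\ge c\,\varepsilon_j^t$. For $i<j$, the event $E_j$ forces $N_p=0$ for $2^i\vee\gamma_j<\log p\le2^j$, and the latter event is independent of $E_i$. Thus
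\[ \p(E_i\cap E_j)\le C\,\p(E_i)\big(2^{t(i-j)}+\p(E_j)\big). \]
By (F4), infinitely many $E_j$ occur with positive probability. On $E_j$, \eqref{eq:WJ} gives
\[ \log(W_je^{g_j})\ge\gamma_j/2-\Gamma\,(j+1), \]
and the right-hand side tends to infinity. So Proposition \ref{prop:sing} applies, with $F_j=\{p\le y_j\}$ and $\rho_j=e^{-g_j}$ for large $j$. All positions give singular laws, and $\Theta_t=\infty$ a.s.\ by Theorem \ref{thm:some}. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}
The function $g(u)/u$ is non-increasing, and $ug'(u)\ge c$ for large $u$. The latter gives $x_q\le x_p(\log p/\log q)^c$ for $q>p$ and large $p$. So for $a_p:=x_p$ we have $s_p\asymp x_p$ by (F5), and \eqref{eq:series} is equivalent to \eqref{eq:gint}. Singularity in the divergent case now follows from Theorems \ref{thm:primes} and \ref{thm:some}.

Assume \eqref{eq:gint}. For large $j$ let $r_j:=\exp(-2^j)$ and define $v_j$ by $g(v_j)=2^{j-1}$. Then $v_{j+1}\ge2v_j$, and restricting \eqref{eq:gint} to the intervals $(v_j/2,v_j]$ gives
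\begin{equation}\label{eq:vj}
 \sum_j(2^j/v_j)^t<\infty.
\end{equation}
Let $\kappa_r$ be the uniform density on $[0,r]$, and let $\beta_i:=\sum_{y_i<p\le y_{i+1}}p^{-1}\delta_{x_p}$. We claim that
\begin{equation}\label{eq:beta}
 \|\beta_i*(\kappa_{r_j}-\kappa_{r_{j+1}})\|_1\le C2^{-j}\quad\text{if }2^{j+4}\le2^i\le v_j/2.
\end{equation}

(a) Let $\widetilde\beta_i$ be the image of the measure $\od u/u$ on $(2^i,2^{i+1}]$ under $u\mapsto z=e^{-g(u)}$. On its support $z\ge r_j^{1/2}$. Its density is the product of the monotone functions $1/u\le2^{-i}$ and $1/(g'(u)z)\le C2^ir_j^{-1/2}$, so the total variation of this density is at most $Cr_j^{-1/2}$. Hence
\[ \|\widetilde\beta_i*\kappa_r-\widetilde\beta_i\|_1\le Cr_j^{1/2}\quad\text{for }r\le r_j. \]

(b) Split $(y_i,y_{i+1}]$ into intervals $(y,y+h]$ with $y^{3/4}\le h\le3y^{3/4}$. By (F5),
\[ \sum_{y<p\le y+h}\frac1p=\big(1+O(2^{-j})\big)\int_y^{y+h}\frac{\od s}{s\log s}. \]
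The image of $(y,y+h]$ under $s\mapsto e^{-g(\log s)}$ has length at most $Cy^{-1/4}\le Cr_{j+1}^2$. Moving a unit mass by $\delta$ changes its convolution with $\kappa_r$ by at most $2\delta/r$ in $L_1$. Therefore
\[ \|(\beta_i-\widetilde\beta_i)*\kappa_r\|_1\le C(2^{-j}+r_{j+1})\quad\text{for }r\ge r_{j+1}. \]
Together with (a), this proves \eqref{eq:beta}.

(c) Let $\nu_j$ be the sum of the $\beta_i$ over the range of $i$ in \eqref{eq:beta}. By (F5), $\|\beta_i\|_1\to\log2$ and $\|\nu_j\|_1=\log(v_j/2^j)+O(1)$. So the bound in \eqref{eq:beta} also holds for the probability measure $\nu_j/\|\nu_j\|_1$, and hence for its convolution powers of order at least one. The compound Poisson law with L\'evy measure $t\nu_j$ is a convolution factor of $\mu_t^x$. It follows that
\[ \|\mu_t^x*(\kappa_{r_j}-\kappa_{r_{j+1}})\|_1\le2e^{-t\|\nu_j\|_1}+C2^{-j}\le C(2^j/v_j)^t+C2^{-j}. \]
By \eqref{eq:vj}, the sequence $\mu_t^x*\kappa_{r_j}$ converges in $L_1$. Its weak limit $\mu_t^x$ thus has a density. \qed

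\subsection{Proof of Theorem \ref{thm:add}}
By \cite{EW}, the limit law of $f$ is the law of $\sum_pf(p^{V_p})$, where the $V_p$ are independent with $\p(V_p=j)=(1-p^{-1})p^{-j}$. Let $t=1$. The laws of $f(p^{V_p})$ and $f(p)N_p$ differ by $O(p^{-2})$ in total variation. So the distance between the laws of $\sum_{p>y}f(p^{V_p})$ and $\sum_{p>y}f(p)N_p$ tends to zero as $y\to\infty$.

Adding an independent discrete variable does not change the mass of the singular part of a law. Hence this mass is the same for the limit law of $f$ and for $\mu_1^x$, whenever $x_p=f(p)$ for large $p$. Part (1) now follows from Theorems \ref{thm:some} and \ref{thm:primes}, and part (2) from Theorem \ref{thm:smooth}. \qed

\appendix

\section{Two technical lemmas}\label{app}

\begin{lemm}\label{lem:two}
There is an absolute constant $c_0>0$ with the following property. Let $\emptyset\ne B\subseteq\N$ with $\lambda(B)<\infty$, and let $m:=1\wedge t\lambda(B)$. Then there are a finite $S\subseteq B$ and disjoint sets $H,L$ of values of $N_S$ such that
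\[ \p(N_S\in H)\ge\tfrac12,\qquad c_0m\le\p(N_S\in L)\le4m, \]
and each value in $H$ is at least twice as likely as each value in $L$.
\end{lemm}

\begin{proof}
Assume first that $\ell:=t\lambda_k\ge\frac14$ for some $k\in B$, so that $m\ge\frac14$. We take $S:=\{k\}$,
\[ H:=\{j:\pi_k(j)\ge1/(24\sqrt\ell)\},\quad\text{and}\quad L:=\{j:j\ge\ell+48\sqrt\ell\}. \]
The interval $[\ell-2\sqrt\ell,\ell+2\sqrt\ell]$ has probability at least $\frac34$ and contains at most $6\sqrt\ell$ integers. Hence $\p(N_k\in H)\ge\frac12$. Since $\pi_k$ is non-increasing from $\lfloor\ell\rfloor$ on, we have $\pi_k(j)\le1/(48\sqrt\ell)$ for $j\in L$. Finally, $\p(N_k\in L)$ is bounded away from zero for $\ell$ in compact subsets of $[\frac14,\infty)$, and by the central limit theorem it has a positive limit as $\ell\to\infty$.

Now assume that $t\lambda_k<\frac14$ for all $k\in B$. Adding indices one at a time, we find a finite $S\subseteq B$ with $m/4\le t\lambda(S)\le m\wedge\frac12$. Let $H$ consist of the zero vector, and let $L$ be its complement. Then $\p(N_S\in H)=e^{-t\lambda(S)}\ge\frac12$ and $m/8\le\p(N_S\in L)\le m$. Moreover, $\pi_k(j)\le\pi_k(0)/4$ for $j\ge1$.
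\end{proof}

\begin{lemm}\label{lem:neg}
Assume that $d=1$ or $\sup_k\lambda_k<\infty$. Let $b_k$ be given by \eqref{eq:b}, and let $I_k$ be independent indicators satisfying \eqref{eq:I}. Then $T_n:=\sum_{k\notin A_n}b_k^2I_k$ satisfies
\[ \E(4^{-n}+T_n)^{-d/2}\le C\sigma_n^{-d}, \]
where $C$ depends only on $d$ and $t$ and, if $d\ge2$, on $\sup_k\lambda_k$.
\end{lemm}

\begin{proof}
All sums run over $k\notin A_n$. Let $r:=2^{-n}$ and $V:=\sum_k\lambda_ka_k^2$. The case $V\le r^2$ is trivial, so we assume $V\ge\sigma_n^2/2$. We start from
\begin{equation}\label{eq:layer}
 \E(r^2+T_n)^{-d/2}\le d\int_r^\infty\p(T_n\le\rho^2)\,\rho^{-d-1}\,\od\rho.
\end{equation}
By \eqref{eq:I}, $\p(I_k=1)\ge c(1\wedge\lambda_k)$, and therefore $b_k^2\,\p(I_k=1)\ge c\lambda_ka_k^2$. Let $V_\rho:=\sum_{b_k\le\rho}\lambda_ka_k^2$.

If $V_\rho\ge V/2$, then $1-e^{-u}\ge u/2$ for $u\in[0,1]$ gives
\[ \p(T_n\le\rho^2)\le e\prod_{b_k\le\rho}\E e^{-b_k^2I_k/\rho^2}\le\exp(1-c\,\sigma_n^2/\rho^2). \]
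These values of $\rho$ contribute at most $C\sigma_n^{-d}$ to \eqref{eq:layer}.

If $V_\rho<V/2$, then $d=1$, because $b_k\le r\le\rho$ for $d\ge2$. The event $\{T_n\le\rho^2\}$ forces $I_k=0$ whenever $b_k>\rho$, and $\sum_{b_k>\rho}\lambda_k\ge V/(2r^2)$. By \eqref{eq:I},
\[ \p(T_n\le\rho^2)\le\Big(1+2t\sum_{b_k>\rho}\lambda_k\Big)^{-1/2}\le Cr/\sigma_n. \]
Since $\int_r^\infty\rho^{-2}\,\od\rho=1/r$, these values of $\rho$ contribute at most $C/\sigma_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} G.~J. Babu, \emph{Absolutely continuous distribution functions of additive functions $f(p)=(\log p)^{-a}$, $a>0$}, Acta Arith. 26 (1975).

\bibitem{BC} S.~G. Bobkov and G.~P. Chistyakov, \emph{Bounds on the maximum of the density for sums of independent random variables}, J. Math. Sci. 199 (2014), 100--106.

\bibitem{BM} G. Brown and W. Moran, \emph{On orthogonality of Riesz products}, Proc. Cambridge Philos. Soc. 76 (1974), 173--181.

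\bibitem{EL} R. Eldan and J.~R. Lee, \emph{Regularization under diffusion and anticoncentration of the information content}, Duke Math. J. 167 (2018), 969--993.

\bibitem{Er} P. Erd\H os, \emph{On the smoothness of the asymptotic distribution of additive arithmetical functions}, Amer. J. Math. 61 (1939), 722--725.

\bibitem{EW} P. Erd\H os and A. Wintner, \emph{Additive arithmetical functions and statistical independence}, Amer. J. Math. 61 (1939), 713--721.

\bibitem{Ga} A.~M. Garsia, \emph{Entropy and singularity of infinite convolutions}, Pacific J. Math. 13 (1963), 1159--1169.

\bibitem{Ha} T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the infinitesimal generators of integral convolutions}, Amer. J. Math. 64 (1942), 273--298.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

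\bibitem{JPS} T. Jordan, M. Pollicott, and K. Simon, \emph{Hausdorff dimension for randomly perturbed self affine attractors}, Comm. Math. Phys. 270 (2007), 519--544.

\bibitem{Kak} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem{Ka} O. Kallenberg, \emph{Splitting at backward times in regenerative sets}, Ann. Probab. 9 (1981), 781--799.

\bibitem{Ki} S. Kittle, \emph{Absolutely continuous self-similar measures with exponential separation}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem{KS} V. Knopova and R.~L. Schilling, \emph{A note on the existence of transition probability densities of L\'evy processes}, Forum Math. 25 (2013), 125--149.

\bibitem{KoSt} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964), 248--251.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

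\bibitem{Or} S. Orey, \emph{On continuity properties of infinitely divisible distribution functions}, Ann. Math. Statist. 39 (1968), 936--937.

\bibitem{PSS} Y. Peres, K. Simon, and B. Solomyak, \emph{Absolute continuity for random iterated function systems with overlaps}, J. London Math. Soc. 74 (2006), 739--756.

\bibitem{Sa} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, revised edition, Cambridge University Press, 2013.

\bibitem{Tu62} H.~G. Tucker, \emph{Absolute continuity of infinitely divisible distributions}, Pacific J. Math. 12 (1962), 1125--1129.

\bibitem{Tu65} H.~G. Tucker, \emph{On a necessary and sufficient condition that an infinitely divisible distribution be absolutely continuous}, Trans. Amer. Math. Soc. 118 (1965), 316--330.

\bibitem{Wa} T. Watanabe, \emph{Absolute continuity of some semi-selfdecomposable distributions and self-similar measures}, Probab. Theory Related Fields 117 (2000), 387--405.

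\end{thebibliography}

\end{document}
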